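\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\RE}{{\rm Re}\,}
\newcommand{\IM}{{\rm Im}\,}
\begin{document}

\begin{center}
{\Large\bf Discrete solutions of the $N$-particle energy-momentum conservation law for twist-deformed Galilei and Poincar\'e Hopf algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We solve the symmetrized energy-momentum conservation law for any number $N$ of particles in the case of canonically and Lie-algebraically twisted Galilei Hopf algebras. For the two rotational twists the transverse conservation law disappears exactly when the longitudinal momenta (or the energies) equal $\pi\kappa(n_a+j/N)$, with integers $n_a$ and one common $j\in\{1,\dots,N-1\}$. The known half-integer values are the case $N=2$. All these discrete solutions are limits of ordinary ones, and the phase-space measure is locally finite, if and only if $N\geq4$. We extend the classification to twisted Poincar\'e and twisted $\kappa$-deformed algebras. In the latter case discrete solutions need at least four particles, and for each $N\geq4$ they occur for a countably infinite set of ratios of the two deformation parameters, all of them transcendental.
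\end{abstract}

\section{Introduction}

Noncommuting space-time coordinates have been studied since the work of Snyder \cite{snyder}, and today they are motivated mostly by quantum gravity \cite{dfr} and by string theory \cite{sw}. Their symmetries are described by quantum deformations of the Poincar\'e and Galilei algebras \cite{zak}, \cite{bkm}. Two types of quantum space will concern us:

\medskip\noindent
{\bf 1)} the canonical one, $[\,x_\mu,x_\nu\,]=i\theta_{\mu\nu}$,

\medskip\noindent
{\bf 2)} the Lie-algebraic one, $[\,x_\mu,x_\nu\,]=i\theta_{\mu\nu}^{\rho}x_\rho$.

\medskip\noindent
Both can be produced by twisting \cite{lw}, \cite{gal}. The second type also contains the $\kappa$-Minkowski space \cite{mr} and its twisted version \cite{twk}.

The coproduct of the translation generators tells us how to add momenta. For type {\bf 2)} the result depends on the order of the particles. One may keep this dependence, as in the field theory based on the rotational twist \cite{angular}, or look for a symmetric rule \cite{ln}, \cite{dlw}. A three-particle total momentum symmetrized by averaging appears in \cite{aff}. Recently, several branches of the two-particle zero-momentum condition were found for the ordered $\kappa$-Poincar\'e coproduct \cite{gv}; they come from a noninvertible change of basis and are unrelated to symmetrization.

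The closest earlier work is that of Daszkiewicz \cite{source}. He symmetrized the two-particle rules of the five twisted Galilei algebras of \cite{gal}. For two of them he observed that the condition of zero total fourmomentum acquires additional solutions, with longitudinal momentum or energy equal to $\pi\kappa(n-\frac12)$. The extension to $N$ particles and to relativistic models was left there for future work, and we know of no later treatment of it.

In this article we carry out both extensions and find all the discrete solutions. For two particles the problem reduces to $\cos\phi_1=\cos\phi_2=0$. For $N$ particles one meets $N$ coupled equations, each being a sum over $N!$ orderings. Our results are the following.

\begin{itemize}
\item For the rotational twists the only solutions of these equations are $\phi_a=\pi(n_a+j/N)$. This follows from an explicit inequality, which is sharp for odd $N$ (Theorem \ref{main}).
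\item For $N=2,3$ the discrete solutions form separate branches and make the phase-space integral diverge. For $N\geq4$ neither happens (Theorem \ref{four}).
\item For a class of addition rules labelled by an arbitrary real matrix $A$, the existence of discrete solutions is decided by the spectrum of $A$ (Theorem \ref{general}). This settles the relativistic twists of \cite{lw}, the $\kappa$-deformation, and the Lie-algebraically twisted $\kappa$-deformations of \cite{twk}.
\end{itemize}

The plan is as follows. Section 2 recalls the twisted Galilei addition rules, and Section 3 solves the corresponding conservation law. Section 4 recalls the relativistic and $\kappa$-deformed rules, which are analyzed in Section 5. Section 6 contains the final remarks.

\section{Twist deformations of Galilei Hopf algebra}

We need only the translation sectors of the algebras of \cite{gal}. Their addition rules, in the normalization of \cite{source}, can be written in one common form. Split the fourmomentum as $p=(\phi,v)\in\mathbb R\times\mathbb R^3$ and fix a real $3\times3$ matrix $A$. Then
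\begin{equation}
p_1\oplus p_2=\left(\phi_1+\phi_2\,,\;e^{\phi_2A}v_1+e^{-\phi_1A}v_2\right).\label{law}
\end{equation}
For the two canonical deformations $A=0$. In the Lie-algebraic cases let $k,l,\gamma$ be three fixed distinct spatial indices, and put $z=p_k+ip_l$. We have
\begin{align*}
{\cal U}_{\kappa_1}({\cal G}):&\quad \phi=p_\gamma/\kappa_1\,,\quad v=(z,\eta)\,,\quad \eta=E\,,\quad A(z,\eta)=(iz,0)\,,\\
{\cal U}_{\kappa_2}({\cal G}):&\quad \phi=E/\kappa_2\,,\quad v=(z,\eta)\,,\quad \eta=p_\gamma\,,\quad A(z,\eta)=(iz,0)\,,\\
{\cal U}_{\kappa_3}({\cal G}):&\quad \phi=p_k/\kappa_3\,,\quad v=(p_\gamma,p_l,E)\,,\quad Av=(0,0,p_l)\,.
\end{align*}
We call the first two twists \emph{rotational}. For them $\phi$ and $\eta$ are additive, while the transverse momenta compose to $e^{i\phi_2}z_1+e^{-i\phi_1}z_2$. The third twist gives the total energy $E_1+E_2+(p_{1l}p_{2k}-p_{1k}p_{2l})/\kappa_3$.

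The rule (\ref{law}) is a group law for every $A$. With $\Phi=\phi_1+\dots+\phi_N$, induction gives
\begin{equation}
p_1\oplus\dots\oplus p_N=\Big(\Phi\,,\;\sum_{a=1}^N\exp\Big[\Big(\sum_{b>a}\phi_b-\sum_{b<a}\phi_b\Big)A\Big]v_a\Big).\label{ordered}
\end{equation}
Every matrix in this sum is invertible. Hence the ordered conservation law always determines $v_N$ in terms of the other variables, and no value of the $\phi_a$ is distinguished.

\section{Twist-deformed $N$-particle conservation law}

\subsection{The symmetrized addition rule}

Let $N\geq2$. We define the total fourmomentum as the mean over all orderings,
\begin{equation}
P=\frac1{N!}\sum_{\sigma\in S_N}p_{\sigma(1)}\oplus\dots\oplus p_{\sigma(N)}
=\Big(\Phi\,,\;\sum_a c_a(\phi_1A,\dots,\phi_NA)\,v_a\Big),\label{sym}
\end{equation}
where for $x\in\mathbb C^N$
\begin{equation}
c_a(x)=\frac1{N!}\sum_{\rm orderings}\exp\Big(\sum_{b\ {\rm after}\ a}x_b-\sum_{b\ {\rm before}\ a}x_b\Big).\label{ca}
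\end{equation}
For $N=2$ these are the symmetrized rules of \cite{source}.\footnote{The symmetrized two-particle rule is not associative for the rotational twists. However, (\ref{law}) is affine in $v_1$ and $v_2$, so an iteration of the symmetrized rule with any bracketing is a mean of ordered sums. Averaging it over the particle labels gives (\ref{sym}) again.} Reversing the orderings shows that $c_a(-x)=c_a(x)$. So if $A^2=0$, every coefficient in (\ref{sym}) is the unit matrix. The two canonical twists and ${\cal U}_{\kappa_3}({\cal G})$ therefore give the classical conservation law for all $N$.

For the rotational twists $P$ consists of $\Phi$, $\sum_a\eta_a$ and
\begin{equation}
Z=\sum_aC_a(\phi)\,z_a\,,\qquad C_a(\phi)=c_a(i\phi_1,\dots,i\phi_N)\in\mathbb R\,.\label{Z}
\end{equation}
For example, $C_1=\cos\phi_2$ for $N=2$, and $C_1=\cos\phi_2\cos\phi_3-\frac13\sin\phi_2\sin\phi_3$ for $N=3$.

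\begin{lemma}\label{basic}
Put $g_b(t)=(1-t)e^{x_b}+te^{-x_b}$ and $X=\sum_bx_b$. Then
\begin{gather}
c_a(x)=\int_0^1\prod_{b\neq a}g_b(t)\,dt\,,\label{int}\\
\sum_ac_a(x)\sinh x_a=\sinh X\,,\label{sumrule}\\
c_a(y,\dots,y)=\frac{\sinh Ny}{N\sinh y}\qquad(\sinh y\neq0)\,.\label{diag}
\end{gather}
\end{lemma}

\begin{proof}
The fraction of orderings in which the predecessors of $a$ form a given set of $r$ particles is
$$\frac{r!\,(N-1-r)!}{N!}=\int_0^1t^r(1-t)^{N-1-r}dt\,.$$
Expanding the product in (\ref{int}) thus gives (\ref{ca}). Since $g_a'=-2\sinh x_a$, the left side of (\ref{sumrule}) equals $-\frac12\int_0^1(\prod_bg_b)'\,dt=\sinh X$. Formula (\ref{diag}) follows from (\ref{sumrule}) by symmetry.
\end{proof}

These identities have a known counterpart in game theory. The mean over orderings is Shapley's construction \cite{shapley}, and (\ref{sumrule}) is its efficiency property. Formula (\ref{int}) is Owen's integral \cite{owen} for a product game (see also \cite{quad}).

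The sum rule also has a kinematical meaning. For the rotational twists, conjugation by an element $(0,v)$ of the momentum group acts as
\begin{equation}
z\;\longmapsto\;z+u\sin\phi\,,\qquad u\in\mathbb C\,,\label{conj}
\end{equation}
and it is a symmetry of every ordered sum. By (\ref{sumrule}) it is a symmetry of (\ref{Z}) as well, i.e.\ $Z\mapsto Z+u\sin\Phi$. In the spirit of the axiomatic results \cite{shapley}, \cite{young}, this property singles out our rule.

\begin{proposition}\label{unique}
Let $Z'=\sum_aD(\phi_1,\dots,\widehat{\phi_a},\dots,\phi_N)z_a$, where $D$ is a symmetric function and the hat denotes omission. If $Z'\mapsto Z'+u\sin\Phi$ under (\ref{conj}), then $Z'=Z$.
\end{proposition}

\begin{proof}
The difference $d$ of $D$ and the coefficient function in (\ref{Z}) is symmetric, and it obeys $\sum_ad(\dots,\widehat{\phi_a},\dots)\sin\phi_a=0$. Insert $\phi=(\psi_1,\dots,\psi_r,\frac\pi2,\dots,\frac\pi2)$ with $0\leq r\leq N-1$. This expresses $(N-r)\,d(\psi_1,\dots,\psi_r,\frac\pi2,\dots,\frac\pi2)$ linearly through values of $d$ with only $r-1$ free arguments, and gives zero for $r=0$. Induction on $r$ yields $d=0$.
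\end{proof}

\subsection{The discrete values}

For the rest of this Section the twist is rotational. We call $\phi=(\phi_1,\dots,\phi_N)$ \emph{exceptional} if all $C_a(\phi)$ vanish, and \emph{regular} otherwise. At regular $\phi$ a fixed value of $Z$ imposes two real conditions on the transverse momenta, as in the classical case. At exceptional $\phi$ one has $Z=0$ whatever the transverse momenta are.

\begin{theorem}\label{main}
For all $N\geq2$, all $\phi\in\mathbb R^N$ and $a\neq b$,
\begin{equation}
|C_a(\phi)|+|C_b(\phi)|\;\geq\;\frac1N\,|\sin(\phi_a-\phi_b)|\,.\label{ineq}
\end{equation}
The constant $1/N$ is optimal for odd $N$. The point $\phi$ is exceptional if and only if
\begin{equation}
\phi_a=\pi\Big(n_a+\frac jN\Big)\,,\qquad a=1,\dots,N\,,\label{spectrum}
\end{equation}
with integers $n_a$ and one common $j\in\{1,\dots,N-1\}$.
\end{theorem}

\begin{proof}
Put $n=N-2$ and label the particles different from $a,b$ by $1,\dots,n$. With $x=i\phi$ let
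$$I=\int_0^1(1-t)\prod_{d=1}^ng_d\,dt\,,\qquad J=\int_0^1t\prod_{d=1}^ng_d\,dt\,.$$
By (\ref{int}), $C_a=e^{i\phi_b}I+e^{-i\phi_b}J$ and $C_b=e^{i\phi_a}I+e^{-i\phi_a}J$. Hence
\begin{equation}
e^{-i\phi_a}C_a-e^{-i\phi_b}C_b=-2i\sin(\phi_a-\phi_b)\,I\,,\label{pair}
\end{equation}
and it suffices to show that $|I|\geq1/(2N)$.

Let $w_d=e^{-2i\phi_d}$, so that $g_d=e^{i\phi_d}(1-t+tw_d)$. Let $m_r$ be the mean of all products of $r$ of the numbers $w_1,\dots,w_n$ with distinct indices, and $m_0=1$. Since
$$\binom nr\int_0^1t^r(1-t)^{n+1-r}dt=\frac{n+1-r}{(n+1)(n+2)}\,,$$
we get
$$|I|=\frac{|S|}{N(N-1)}\,,\qquad S=\sum_{r=0}^n(n+1-r)\,m_r\,.$$
We now apply the argument for the positivity of Fej\'er's kernel \cite{fejer} to a random ordering. For $\tau\in S_n$ put $W_0=1$ and $W_s=w_{\tau(1)}\cdots w_{\tau(s)}$, and let $\langle\,\cdot\,\rangle$ denote the mean over $\tau$. As $|w_d|=1$, we have $\langle W_{s+r}\overline{W_s}\rangle=m_r$, and there are $n+1-r$ possible values of $s$. Therefore
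$$0\leq\Big\langle\Big|\sum_{s=0}^nW_s\Big|^2\Big\rangle=2\,\RE S-(n+1)\,.$$
Thus $|S|\geq(N-1)/2$, which proves (\ref{ineq}).

For odd $N$ take $\phi_b=0$ and $\phi_1=\dots=\phi_n=\pi/2$. Then $g_d=i(1-2t)$, and (\ref{int}) gives $C_a=0$ and $|C_b|=|\sin\phi_a|/N$. So equality is attained.

If $\phi$ is exceptional, (\ref{ineq}) forces $\phi_a=\theta+\pi n_a$ with a common $\theta\in[0,\pi)$. A shift of one angle by $\pi$ changes the $C_a$ at most by signs. For such points (\ref{diag}) therefore gives $C_a=\pm\sin N\theta/(N\sin\theta)$ if $\theta\neq0$, while $C_a=\pm1$ if $\theta=0$. These numbers vanish exactly for $\theta=\pi j/N$ with $1\leq j\leq N-1$.
\end{proof}

We can now list all solutions of $P=0$. They satisfy $\sum_a\phi_a=\sum_a\eta_a=0$ and are of two kinds. The regular ones obey one nontrivial equation $\sum_aC_az_a=0$, and they form a manifold of dimension $4N-4$. The exceptional ones are given by
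\begin{align}
p_{a\gamma}&=\pi\kappa_1\Big(n_a+\frac jN\Big)\qquad{\rm for}\ \ {\cal U}_{\kappa_1}({\cal G})\,,\label{sol1}\\
E_a&=\pi\kappa_2\Big(n_a+\frac jN\Big)\qquad{\rm for}\ \ {\cal U}_{\kappa_2}({\cal G})\,,\label{sol2}
\end{align}
where $1\leq j\leq N-1$ and $\sum_an_a=-j$, and all $2N$ transverse components are arbitrary. Each such family has dimension $3N-1$.

For $N=2$ we recover the half-integers of \cite{source}. For $N=3$ the simplest solutions are $\phi=\pm\frac\pi3(1,1,-2)$. Every exceptional solution of $P=0$ contains one angle $\geq\pi j/N$ and one angle $\leq-\pi(N-j)/N$. So some $|\phi_a|$ is at least $\pi/2$, and these solutions leave every bounded region of momenta when $\kappa_1,\kappa_2\to\infty$.

\subsection{The threshold at four particles}

Next we describe the neighbourhood of the discrete solutions. We allow complex arguments, since they will be needed in Section 5. Write $w_b=e^{-2x_b}$ and
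\begin{equation}
c_a(x)=e^{X-x_a}f_a(w)\,,\qquad f_a(w)=\int_0^1\prod_{b\neq a}(1-t+tw_b)\,dt\,.\label{fa}
\end{equation}

\begin{lemma}\label{jac}
Let $w\in(\mathbb C\setminus\{0\})^N$ be a common zero of $f_1,\dots,f_N$, and let $\nu_a$ be the number of indices $b$ with $w_b=w_a$. Then $w_a\neq1$ and $\nu_a\geq2$ for all $a$, and the matrix $(\partial f_a/\partial w_b)$ is invertible at $w$. At a corresponding point $x$,
\begin{equation}
\frac{\partial c_a}{\partial x_b}=\frac{e^{-X}}{(\nu_a-1)\sinh x_a}\qquad{\rm if}\ \ b\neq a\ \ {\rm and}\ \ w_b=w_a\,,\label{deriv}
\end{equation}
and all other first derivatives vanish.
\end{lemma}

\begin{proof}
We have $\partial f_a/\partial w_a=0$, and for $b\neq a$
$$f_{ab}:=\frac{\partial f_a}{\partial w_b}=\int_0^1t\prod_{d\neq a,b}(1-t+tw_d)\,dt\,.$$
Two identities hold for all $w$:
\begin{equation}
(w_a-w_b)f_{ab}=f_b-f_a\,,\qquad f_a+\sum_{b\neq a}(w_b-1)f_{ab}=\prod_{b\neq a}w_b\,.\label{ids}
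\end{equation}
The first follows by subtracting the integrands. The second is the integral of the $t$-derivative of $t\prod_{b\neq a}(1-t+tw_b)$.

At a common zero the first identity gives $f_{ab}=0$ whenever $w_a\neq w_b$. Within a class of indices with equal $w_a$, all $f_{ab}$ with $a\neq b$ take the same value $\beta$ (we put $\beta=0$ for a class with one element). The second identity now reads
\begin{equation}
(\nu_a-1)(w_a-1)\,\beta=\prod_{b\neq a}w_b\neq0\,.\label{beta}
\end{equation}
Hence $\nu_a\geq2$, $w_a\neq1$ and $\beta\neq0$. The Jacobian matrix is block diagonal. Each block has zeros on the diagonal and $\beta$ elsewhere, so its eigenvalues $(\nu_a-1)\beta$ and $-\beta$ are nonzero. Finally, at the zero we have $\partial c_a/\partial x_b=-2w_be^{X-x_a}f_{ab}$, and (\ref{beta}) turns this into (\ref{deriv}).
\end{proof}

\begin{theorem}\label{four}
Consider the equation $P=0$ for a rotational twist.

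\noindent{\rm(a)} An exceptional solution with angles $\phi^*$ is a limit of regular solutions if and only if the $N$ points $z_a/\sin\phi_a^*$ of the plane are affinely dependent. For $N=2$ this means $z_1=-z_2$, for $N=3$ it means that the points are collinear, and for $N\geq4$ it always holds.

\noindent{\rm(b)} The phase-space measure $\delta^4(P)\prod_ad^4p_a$ on the regular solutions is finite on all bounded sets if and only if $N\geq4$. It diverges linearly for $N=2$ and logarithmically for $N=3$.
\end{theorem}

\begin{proof}
At $\phi^*$ we have $\Phi=0$, and $\nu_a=N$ by Theorem \ref{main}. For real $u$ with $\sum_au_a=0$, formula (\ref{deriv}) gives
\begin{equation}
C_a(\phi^*+u)=-\frac{u_a}{(N-1)\sin\phi_a^*}+O(|u|^2)\,,\qquad|\sin\phi^*_a|=\sin\frac{\pi j}N\,.\label{local}
\end{equation}

(a) Suppose that regular solutions with angles $\phi^*+\epsilon u$, $|u|=1$, converge to the given one. Pass to a subsequence along which $u$ converges, and divide $Z=0$ by $\epsilon$. In the limit we obtain a real $u\neq0$ with
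$$\sum_au_a=0\,,\qquad\sum_au_a\frac{z_a}{\sin\phi_a^*}=0\,.$$
This is affine dependence.

Conversely, let such a $u$ be given. The points $\phi^*+\epsilon u$ are regular for small $\epsilon>0$. By (\ref{local}) the direction of the vector $C=(C_1,\dots,C_N)$ converges to a real unit vector $e$ with $\sum_ae_az_a=0$. The orthogonal projection of $(z_1,\dots,z_N)$ on the subspace $Z=0$ therefore converges to $(z_1,\dots,z_N)$. Keeping the $\eta_a$ fixed, we obtain the required regular solutions. For $N=2$ we have $\sin\phi_2^*=-\sin\phi_1^*$, and four or more points of a plane are always affinely dependent.

(b) Fix a regular $\phi$, and apply to $(z_1,\dots,z_N)$ a real orthogonal transformation which takes $C/|C|$ to the first axis. This shows that
$$\int_{\sum|z_a|^2\leq R^2}\delta^2(Z)\prod_ad^2z_a={\rm const}\cdot\frac{R^{2N-2}}{|C(\phi)|^2}\,.$$
The integral over a bounded range of the $\eta_a$ is finite. It remains to decide whether $|C|^{-2}$ is locally integrable on the hyperplane $\Phi=0$. By Theorem \ref{main} its singular points exist and are isolated. By (\ref{local}), near each of them the integral is comparable to $\int d^{N-1}u/|u|^2$. This converges exactly for $N\geq4$, and it diverges as stated for $N=2,3$.
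\end{proof}

\section{Twisted Poincar\'e and $\kappa$-deformed Hopf structures}

The Lie-algebraic twists of the Poincar\'e algebra in \cite{lw} are generated by $\xi^\rho P_\rho\wedge M_{\mu\nu}$, with fixed indices $\mu,\nu$ and $\xi^\mu=\xi^\nu=0$. Their addition rule has the form (\ref{law}) with $\phi=\xi^\rho p_\rho$. The matrix $A$ generates the rotation or the boost of the $(\mu,\nu)$-plane, so its spectrum is
\begin{equation}
\{0,\pm i\}\quad\mbox{for a rotation}\,,\qquad\{0,\pm1\}\quad\mbox{for a boost}\,.\label{spec1}
\end{equation}

The $\kappa$-Poincar\'e algebra in the basis of \cite{mr} has a primitive energy and $\Delta(P_i)=P_i\otimes e^{-P_0/\kappa}+1\otimes P_i$. In \cite{twk} it is twisted by the factor $\exp(\frac i{2\hat\kappa}M_{12}\wedge P_0)$. Conjugating $\Delta(P_i)$ with this factor rotates the momentum of each particle about the third axis. The angles are $\pm E_2/2\hat\kappa$ for the first particle and $\mp E_1/2\hat\kappa$ for the second. In the variables $\phi=E$ and $v=e^{E/2\kappa}\,\bar p$ we again obtain (\ref{law}), and $A$ has the spectrum
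\begin{equation}
\Big\{-\frac1{2\kappa}\,,\;-\frac1{2\kappa}\pm\frac i{2\hat\kappa}\Big\}\,.\label{spec2}
\end{equation}
This change of variables commutes with symmetrization, because the total energy does not depend on the ordering. The twisted $\kappa$-Galilei algebra of \cite{twk} has a translation sector of the same form. The untwisted algebras correspond to $\hat\kappa=\infty$.

\section{Conservation law for a general addition rule}

Let now $A$ be any real square matrix. We call $\phi\in\mathbb R^N$ \emph{exceptional} if the linear map
\begin{equation}
(v_1,\dots,v_N)\;\longmapsto\;\sum_ac_a(\phi_1A,\dots,\phi_NA)\,v_a\label{map}
\end{equation}
is not onto, i.e.\ if some of the conservation equations for the $v_a$ are lost. For the rotational twists this agrees with the earlier definition. For $\lambda\in\mathbb C$ put
$${\cal D}_N(\lambda)=\{\phi\in\mathbb R^N:\ c_a(\lambda\phi)=0\ \ \mbox{for all}\ a\}\,.$$

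\begin{theorem}\label{general}
The exceptional set is the union of the sets ${\cal D}_N(\lambda)$ over the eigenvalues $\lambda$ of $A$. These sets are as follows.

\noindent{\rm(a)} If $\lambda$ is real, ${\cal D}_N(\lambda)$ is empty.

\noindent{\rm(b)} If $\lambda=i\omega$ with real $\omega\neq0$, it consists of the points with $\omega\phi_a=\pi(n_a+j/N)$, where $n_a\in\mathbb Z$ and $j\in\{1,\dots,N-1\}$.

\noindent{\rm(c)} In all other cases it is finite and lies in the hyperplane $\Phi=0$. It is nonempty exactly when $\IM\lambda/\RE\lambda$ belongs to a set ${\cal R}_N$ depending only on $N$. The sets ${\cal R}_2$ and ${\cal R}_3$ are empty. For every $N\geq4$ the set ${\cal R}_N$ is countably infinite and consists of transcendental numbers. In particular,
\begin{equation}
{\cal R}_4=\Big\{\frac{(2n+1)\pi}{\ln(2+\sqrt3)}:\ n\in\mathbb Z\Big\}\,.\label{R4}
\end{equation}
\end{theorem}

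We use the Gelfond--Schneider theorem \cite{baker} in the following form: if $L,L'$ are nonzero complex numbers and $e^L,e^{L'}$ are algebraic, then $L'/L$ is rational or transcendental.

\begin{proof}
The map (\ref{map}) fails to be onto exactly when its $N$ matrices have a common complex left null vector. These matrices are functions of $A$, so the space of such vectors is invariant under $A$. If it is nonzero, it contains a left eigenvector of $A$, with some eigenvalue $\lambda$. On such an eigenvector the $a$-th matrix acts as the number $c_a(\lambda\phi)$. This proves the first statement.

For real $\lambda$ all terms of (\ref{ca}) are positive, which gives (a). Part (b) is Theorem \ref{main}. In the rest of the proof $\RE\lambda\neq0$ and $\IM\lambda\neq0$. Multiplying $\lambda$ by a nonzero real number only rescales ${\cal D}_N(\lambda)$, so ${\cal R}_N$ is well defined.

\emph{Finiteness.} Let ${\cal Z}_N$ be the set of common zeros of the polynomials (\ref{fa}) with all coordinates nonzero. By Lemma \ref{jac} each of them is an isolated point of the algebraic set $f_1=\dots=f_N=0$. Such a set has finitely many irreducible components, so ${\cal Z}_N$ is finite. The $f_a$ have rational coefficients, hence every field automorphism of $\mathbb C$ permutes ${\cal Z}_N$. The coordinates of its points thus have finite orbits and are algebraic numbers. The map $\phi_a\mapsto w_a=e^{-2\lambda\phi_a}$ is injective on $\mathbb R$ and sends ${\cal D}_N(\lambda)$ into ${\cal Z}_N$. So ${\cal D}_N(\lambda)$ is finite.

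\emph{Necessary conditions.} Let $\phi\in{\cal D}_N(\lambda)$. The sum rule (\ref{sumrule}) gives $\sinh\lambda\Phi=0$, and therefore $\Phi=0$. By Lemma \ref{jac} no $\phi_a$ vanishes, and each value occurs at least twice. There is a positive value and a negative one, so $N\geq4$.

The number $L=-2\lambda\phi_1\neq0$ is a logarithm of a coordinate of a point of ${\cal Z}_N$. There are countably many such logarithms and $\IM\lambda/\RE\lambda=\IM L/\RE L$, so ${\cal R}_N$ is countable. Both $e^L$ and $e^{\bar L}$ are algebraic, while $\bar L/L=\bar\lambda/\lambda$ is not real and hence not rational. By the Gelfond--Schneider theorem $\bar\lambda/\lambda$ is transcendental. Then so is $\IM\lambda/\RE\lambda$.

\emph{Existence.} Let $N\geq4$ and $\sinh y\neq0$, and consider
\begin{equation}
x_1=x_2=-\tfrac12(N-2)\,y\,,\qquad x_3=\dots=x_N=y\,.\label{ansatz}
\end{equation}
Comparing the values at $t=0$ and $t=1$, we see that
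$$g_2(t)\sinh y=g_3(t)\sinh x_2+\sinh(y-x_2)\,.$$
Also $\int_0^1g_3^{\,r-1}dt=\sinh ry/(r\sinh y)$. Inserting both into (\ref{int}) we find
\begin{align}
c_1=c_2&=\frac1{\sinh^2y}\left[-\frac{\sinh\frac{(N-2)y}2\,\sinh Ny}N+\frac{\sinh\frac{Ny}2\,\sinh(N-1)y}{N-1}\right]\nonumber\\
&=\frac{\sinh\frac{Ny}2}{N(N-1)\sinh y}\,\Big[\,U_{N-2}(\cosh y)+N-1\,\Big]\,.\label{cheb}
\end{align}
Here $U_{N-2}(\cosh y)=\sinh((N-1)y)/\sinh y$ is the Chebyshev polynomial of the second kind, and we used $2\sinh\frac{(N-2)y}2\cosh\frac{Ny}2=\sinh(N-1)y-\sinh y$.

The polynomial $U_{N-2}(s)+N-1$ has degree $N-2\geq2$. It is positive for $s>-1$, because $|U_{N-2}|<N-1$ on $(-1,1)$ and $U_{N-2}>0$ on $[1,\infty)$. At $s=-1$ it has at most a simple root, because all zeros of $U_{N-2}'$ lie in $(-1,1)$. So it has a complex root $s\notin[-1,\infty)$.

Any $y$ with $\cosh y=s$ is neither real nor purely imaginary, and $\sinh y\neq0$. For such $y$ we have $c_1=c_2=0$. Since $X=0$, the sum rule gives $c_3=\dots=c_N=0$ too. The point (\ref{ansatz}) is $y$ times a real vector, so $\IM y/\RE y\in{\cal R}_N$. Replacing $y$ by $y+2\pi in$, $n\in\mathbb Z$, gives infinitely many such ratios.

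For $N=4$ the necessary conditions show that, up to relabelling, every solution has the form (\ref{ansatz}). As $y$ is not purely imaginary, $\sinh2y\neq0$, and (\ref{cheb}) vanishes exactly when $\cosh2y=-2$. This means $2y=\pm\ln(2+\sqrt3)+(2n+1)\pi i$, which is (\ref{R4}).
\end{proof}

Let us apply the theorem to the spectra (\ref{spec1}) and (\ref{spec2}).

\medskip\noindent
{\bf i)} The Poincar\'e algebra twisted by a rotation has the discrete values $\xi^\rho p_{a\rho}=\pi(n_a+j/N)$ and no others. Theorem \ref{four} holds for it without change.

\medskip\noindent
{\bf ii)} The Poincar\'e algebra twisted by a boost has no discrete solutions for any $N$. The same is true of the $\kappa$-Poincar\'e and $\kappa$-Galilei algebras.

\medskip\noindent
{\bf iii)} The twisted $\kappa$-Poincar\'e and $\kappa$-Galilei algebras have none for $N\leq3$, and none for any $N$ if $\kappa/\hat\kappa$ is algebraic. For each $N\geq4$ they do have discrete solutions at countably many values of $\kappa/\hat\kappa$. For four particles these occur exactly when
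\begin{equation}
\frac\kappa{\hat\kappa}=\frac{(2n+1)\pi}{\ln(2+\sqrt3)}\,,\qquad E_1=E_2=-E_3=-E_4=\kappa\ln(2+\sqrt3)\,,
\end{equation}
with $n\in\mathbb Z$, up to a permutation of the particles.

\section{Final remarks}

We have solved the symmetrized conservation law of the five twisted Galilei Hopf algebras for every number of particles. The half-integer values of \cite{source} are the first member of the sequence of fractional spectra (\ref{sol1}), (\ref{sol2}), and there are no other discrete solutions. They form separate branches only for two and three particles. For more general addition rules the outcome is governed by the eigenvalues of $A$. Purely imaginary eigenvalues always give discrete solutions and real ones never do. The remaining ones give them only at special transcendental slopes, and only for $N\geq4$.

The analysis is kinematical. As in \cite{source}, we impose no mass-shell condition, and the symmetrized rule is a prescription built from the coproduct rather than a new coproduct. For $N\geq5$ we have characterized ${\cal R}_N$ through the finite set ${\cal Z}_N$ and exhibited an infinite subset of it, but we have not listed all its elements. It would be interesting to do so, and to find interactions which conserve the total fourmomentum (\ref{sym}).

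\end{document}
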